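\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GE}{\mathcal{GE}_n}
\newcommand{\M}{\mathcal{M}_n}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator*{\avg}{avg}

\title{Dimension-free Sobolev inequalities on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
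\maketitle

\begin{abstract}
Graph-based methods for clustering and regularisation are run on graphs in which each data point has few neighbours. The usual analysis of these methods compares balls of different radii, and so needs a number of neighbours that is exponential in the dimension. We remove this dependence. For every $p\in[1,\infty)$ and $\delta>0$, the $p$-Dirichlet energy of a random geometric graph with $n$ vertices and mean degree at least $C\log n$ is equivalent to its nonlocal continuum counterpart up to a factor $1+\delta$, where $C$ depends on neither the dimension nor the radius. Sobolev and Poincar\'e inequalities, small eigenvalues and Cheeger constants therefore pass to the graph. The result holds for kernels on general probability spaces under a single inequality for local averages, with no doubling or expansion hypothesis, and its degree requirement is optimal up to a constant. For finite graphs it gives vertex-sampling counterparts of the edge-sampling theorems of Karger and of Spielman and Srivastava.
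\end{abstract}

\section{Introduction}

We show that a random geometric graph on $n$ vertices inherits the functional inequalities of the space it is sampled from once its mean degree exceeds $C\log n$, with $C$ independent of the dimension. Everything follows from one comparison result, Theorem~\ref{thm:main}. We begin with a short description and leave the precise assumptions to Section~\ref{sec:setting}.

Let $(X,\mu)$ be a probability space and $w:X\times X\to[0,1]$ a symmetric kernel whose degrees $\deg(x):=\int w(x,y)\,d\mu(y)$ are all comparable to a number $\theta$. The main example is $w(x,y)=\one_{\operatorname{dist}(x,y)<\varepsilon}$ on a $d$-dimensional domain or manifold. Draw $x_1,\dots,x_n$ independently from $\mu$ and give the pair $ij$ the weight $w(x_i,x_j)$. The degrees of this graph are of order $k:=n\theta$. For $u\in\R^n$ and $f:X\to\R$ we define the discrete, nonlocal and mixed variations
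\begin{equation}\label{eq:energies}
\begin{aligned}
\GE^p(u)&:=\frac1{\theta n^2}\sum_{i,j}w(x_i,x_j)|u_i-u_j|^p,\\
\E^p(f)&:=\frac1\theta\iint w(x,y)|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y),\\
\M^p(u,f)&:=\frac1{\theta n}\sum_i\int w(x_i,y)|u_i-f(y)|^p\,d\mu(y).
\end{aligned}
\end{equation}
The last of these measures the $L^p$ distance between $u$ and $f$. We ask how large $k$ must be so that, with high probability, \emph{every} $u$ has a counterpart $f$ with
\begin{equation}\label{eq:question}
\E^p(f)\le(1+\delta)\,\GE^p(u)\qquad\text{and}\qquad \M^p(u,f)\le2\,\GE^p(u).
\end{equation}
This is a non-asymptotic form of the compactness and $\liminf$ statements of $\Gamma$-convergence, and it carries inequalities from $X$ to the graph.

Mercer and van Gennip \cite{MvG} prove uniform Sobolev inequalities on geometric graphs, with the aim of reaching the small radii used in applications. They require the $\infty$-Wasserstein distance between $\mu$ and the discrete measure to be at most $\varepsilon/8$, or a smaller multiple of $\varepsilon$. Every ball of radius $\varepsilon/8$ must then contain a vertex, which for large random samples takes a mean degree of order $8^d\log n$. Comparisons of balls with different radii also underlie the consistency theorems in \cite{GTS,ST,GGHS,MP,CGT}. The results of Armstrong and Venkatraman \cite{AV} reach bounded degrees for $p=2$, in a fixed dimension. Divol \cite{Divol} obtains relative eigenvalue bounds on metric measure spaces, with constants that depend on the doubling constant, which is $2^d$ in $\R^d$.

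Bounds that allow growing dimension are known for the adjacency matrix on the sphere, by work of Liu, Mohanty, Schramm and Yang \cite{LMSY} and of Fernandez and Zhu \cite{FZ}. The sampling errors there are additive, of order $\sqrt{\log n/k}$ at best after normalisation. The spectral gap is at most $\varepsilon^2$, so for small $\varepsilon$ and logarithmic degree such errors exceed the quantity to be estimated.

Our hypothesis concerns the local averages $Pf(x):=\deg(x)^{-1}\int w(x,y)f(y)\,d\mu(y)$. It is a Morrey inequality across a single edge:
\begin{equation}\label{eq:H}
|Pf(x)-Pf(y)|^r\le\frac K\theta\,\E^r(f)\qquad\text{whenever }w(x,y)>0 .
\end{equation}
We take $r=1$ if $p=1$, and $r=\max\{p,2\}$ otherwise. Theorem~\ref{thm:main} states that \eqref{eq:question} holds, together with a converse, as soon as
\[
k\ge CK\log n .
\]
Here $C$ depends only on $p$, $\delta$, the ratio of the degrees and the exponent in the failure probability. The product $K\log n$ cannot be improved (Section~\ref{sec:sharp}). Proposition~\ref{prop:geometry} verifies \eqref{eq:H} on manifolds and convex domains with $K$ independent of $d$. We obtain the following consequences.
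\begin{itemize}
\item On spheres and flat tori of any dimension, $C\log n$ neighbours suffice for the Cheeger constant and all small eigenvalues of the graph to match those of the kernel up to a factor close to one, when $\varepsilon$ is small (Theorem~\ref{thm:poincare}).
\item For $p>1$, the $(p,q)$-Sobolev inequalities of the torus pass to the graph uniformly in $d$. The criterion of \cite{MvG}, that $\varepsilon n^{1/p-1/q}$ be bounded, becomes boundedness of $\varepsilon d^{-1/2}n^{1/p-1/q}$ (Corollary~\ref{cor:torus}).
\item Random vertex sampling down to degree $C\log n$ preserves the conductance and the small eigenvalues of every connected, regular, edge-transitive graph, however poorly it expands. For conductance a lower bound on cuts is enough (Section~\ref{sec:finite}).
\end{itemize}

The proof has three parts. None of them changes the radius or uses a metric.
\begin{enumerate}
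\item We take for $f$ the extension of $u$ of least energy on the union of the sample and the continuum. Its optimality reduces \eqref{eq:question} to a uniform law of large numbers for the cost of inserting one more vertex. The error in this law must be small relative to the energy.
\item We split a function into its local average and a remainder. By \eqref{eq:H}, the gradient of the local average has a description whose length is proportional to the energy. For $p=1$ this comes from counting cuts, and for $p>1$ from uniform convexity.
\item The remainder has no such description, but it is large only on a set whose measure is controlled by the energy. After symmetrisation it can be estimated one point at a time.
\end{enumerate}

For sampling of \emph{edges}, relative error bounds are due to Karger \cite{Karger} for cuts and to Spielman and Srivastava \cite{SS} for spectra. For sampling of vertices, Barak, Hardt, Holenstein and Steurer \cite{BHHS} prove subsampling theorems with additive errors. Inheritance of expansion under vertex sampling is studied in \cite{CKL,CHS,Mu}. These last results start from an expander, whereas the conductance of our graphs may be a negative power of $n$. Condition \eqref{eq:H} is a version for local averages of the edge estimate that \cite{MvG} derives for $k$-friendly graphs. In high dimension the endpoints of a typical edge share an exponentially small fraction of their neighbours, so we verify it with longer paths.

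The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:signs} contains three lemmas on random signs and on coding.
\item Section~\ref{sec:graph} records a bound on the number of small cuts in a graph.
\item Section~\ref{sec:setting} fixes the assumptions, covers the sets of small perimeter and verifies \eqref{eq:H} for geometric graphs.
\item Section~\ref{sec:main} proves the law of large numbers, the comparison theorem, and the Poincar\'e and Sobolev inequalities.
\item Section~\ref{sec:discussion} treats finite graphs, optimality and open questions.
\end{itemize}

\section{Random signs and coding}\label{sec:signs}

The letters $\xi_i$, $\xi_{ij}$ denote independent uniform signs. We use four standard inequalities; see \cite{BLM}.
\begin{itemize}
\item (Chernoff) A sum $S$ of independent $[0,1]$-valued variables satisfies $\Prob(|S-\Ex S|>\delta\,\Ex S)\le2e^{-\delta^2\Ex S/3}$ for $\delta\in(0,1]$.
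\item (Hoeffding) $\Ex\exp(\sum_i t_i\xi_i)\le\exp(|t|^2/2)$.
\item (Khintchine) $|t|\le\sqrt2\,\Ex|\sum_it_i\xi_i|$.
\item (Convex concentration) If $G:\R^m\to\R$ is convex and $L$-Lipschitz, then $\Prob(G(\xi)>\Ex G(\xi)+L\sqrt{8s})\le e^{-s}$.
\end{itemize}
The first lemma is Maurer's contraction inequality \cite{Maurer}, with an offset.

\begin{lemma}\label{lem:contraction}
Let $\phi_i:T\to\R^J$ and $h:T\to\R$ be bounded functions on a set $T$, and let $\Psi_i:\R^J\to\R$ be $1$-Lipschitz for the Euclidean norm, $i=1,\dots,m$. Then
\[
\Ex\sup_t\Big[\sum_i\xi_i\Psi_i(\phi_i(t))+h(t)\Big]\le\Ex\sup_t\Big[\sqrt2\sum_{i,j}\xi_{ij}\phi_{ij}(t)+h(t)\Big].
\]
\end{lemma}
\begin{proof}
We replace one index at a time and absorb the others into $h$, so we may assume $m=1$. By Khintchine's inequality, twice the left-hand side is
\[
\sup_{t,t'}\big[\Psi(\phi(t))-\Psi(\phi(t'))+h(t)+h(t')\big]\le\Ex\sup_{t,t'}\Big[\sqrt2\Big|\sum_j\xi_j(\phi_j(t)-\phi_j(t'))\Big|+h(t)+h(t')\Big].
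\]
Symmetry in $t,t'$ lets us drop the absolute value. The supremum then splits into two terms with equal expectation.
\end{proof}

\begin{definition}
An $N$-ary codebook is a set $\mathcal V$ with a length function $\ell:\mathcal V\to\{0,1,2,\dots\}$ such that, for each $l$, at most $N^l$ elements have length $l$.
\end{definition}

In the next lemma $v$ will describe the gradient of a local average, and $a$ the remainder.

\begin{lemma}\label{lem:linear}
Let $(Y,\sigma)$ be a finite measure space. Let $w_1,\dots,w_m:Y\to[0,1]$ satisfy $\int w_i\,d\sigma\le\Delta$ and $\sum_iw_i\le\Delta$, and put $\pi_i:=w_i\sigma$. Let $\mathcal A\ni0$ be a finite set, $\mathcal V$ an $N$-ary codebook with $N\ge2$, and $\beta\in(0,1)$. For $v\in\mathcal V$ let $h_i^v:Y\times\mathcal A\to[-1,1]$ be measurable, with $h_i^v(\cdot,0)=0$ if $\ell(v)=0$. Then there is a random variable $R\ge0$ with
\[
\Ex R\le\frac\Delta\beta\big(3\omega^2+68N^{-2}\big),\qquad\omega^2:=\sigma(Y)|\mathcal A|e^{-\beta^2\Delta/8},
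\]
such that, for all $v\in\mathcal V$ and all measurable $a:Y\to\mathcal A$,
\begin{equation}\label{eq:linear}
\sum_i\xi_i\!\int\! h_i^v(y,a(y))\,d\pi_i\le\beta\sum_i\!\int\!|h_i^v(y,a(y))|\,d\pi_i+3\beta\Delta\,\sigma(a\ne0)+\frac{51\Delta}\beta\ell(v)\log N+R .
\end{equation}
\end{lemma}
\begin{proof}
Fix $v$ and omit it from the notation. Set
\[
H_i:=\int h_i(y,0)\,d\pi_i,\quad\zeta(y):=\max_{a\in\mathcal A}\sum_i\xi_iw_i(y)\big(h_i(y,a)-h_i(y,0)\big),\quad G:=\|(\zeta-\beta\Delta)_+\|_{L^2(\sigma)}.
\]
The left-hand side of \eqref{eq:linear} is at most $\sum_i\xi_iH_i+\int_{a\ne0}\zeta\,d\sigma$. Moreover,
\[
\zeta\le2\beta\Delta+\frac{(\zeta-\beta\Delta)_+^2}{4\beta\Delta},\qquad\sum_i|H_i|\le\sum_i\int|h_i(y,a(y))|\,d\pi_i+\Delta\,\sigma(a\ne0).
\]
Hence the left-hand side of \eqref{eq:linear} exceeds the first two terms on the right by at most
\[
R_v:=\sum_i(\xi_iH_i-\beta|H_i|)+\frac{G^2}{4\beta\Delta},
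\]
which does not depend on $a$.

Hoeffding's inequality gives $\Prob(\zeta(y)>\beta\Delta)\le|\mathcal A|e^{-\beta^2\Delta/8}$. Since $\zeta\le2\Delta$, we get $\Ex G^2\le4\Delta^2\omega^2$. If $\ell(v)=0$, all $H_i$ vanish, so $R_v\ge0$ and $\Ex R_v\le\Delta\omega^2/\beta$.

In general $|H_i|\le\Delta$, so the exponential of $2\beta/\Delta$ times the first term of $R_v$ has mean at most one. That term thus exceeds $\Delta s/(2\beta)$ with probability at most $e^{-s}$. As a function of $\xi\in\R^m$, $G$ is convex. It is $2\Delta$-Lipschitz, because $\int(\sum_iw_i|t_i|)^2d\sigma\le\Delta^2|t|^2$ by the Cauchy--Schwarz inequality. Convex concentration now yields
\[
\Prob\big(R_v>\Delta\beta^{-1}(2\omega^2+17s)\big)\le2e^{-s}.
\]
Integrate this over $s\ge3\ell(v)\log N$, sum over all $v$ with $\ell(v)\ge1$, and add the bound for length zero.
\end{proof}

The third lemma is a sample compression argument in the sense of \cite{LW}. Uniform convexity is used for related purposes in \cite{GR,Kosov}.

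\begin{lemma}\label{lem:coding}
Let $r\ge2$ and let $\mathcal W$ be a closed separable subspace of a real $L^r$ space. Let $(\mathsf E,\mathfrak m)$ be a probability space, and let $\partial_e$, $e\in\mathsf E$, be linear functionals on $\mathcal W$ of norm at most $\varrho\le1$, with $e\mapsto\partial_eh$ measurable. Let $\mathcal S$ be a finite set of powers of two and $N_0\in\mathbb N$. There is a $(2N_0|\mathcal S|)$-ary codebook of functions on $\mathsf E$, whose element of length zero is $0$, such that every $h\in\mathcal W$ has codes $(v_\gamma)_{\gamma\in\mathcal S}$ with
\[
\sum_{\gamma\in\mathcal S}\gamma^r\ell(v_\gamma)\le(2\varrho\|h\|)^r,\qquad\mathfrak m\big(|\partial_eh-v_\gamma(e)|>2\gamma\big)\le16N_0^{-1/r}\|h\|/\gamma .
\]
\end{lemma}
\begin{proof}
Draw $e_1,\dots,e_{N_0}$ independently from $\mathfrak m$. Each $\partial_e$ is represented by an element of the unit ball of $L^{r'}$, where $r'=r/(r-1)\le2$. Hence $\Ex\|\sum_j\xi_j\partial_{e_j}\|\le N_0^{1/r'}$. Symmetrisation and Lemma~\ref{lem:contraction} give
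\[
\Ex\sup_{\|h\|\le1,\ 0\le t\le1}\Big[\int(|\partial_eh|-t)_+\,d\mathfrak m-\frac1{N_0}\sum_j(|\partial_{e_j}h|-t)_+\Big]\le\frac4{N_0}\big(N_0^{1/r'}+N_0^{1/2}\big).
\]
We can therefore fix the $e_j$ so that
\begin{equation}\label{eq:pool}
\int\big(|\partial_eh|-\max_j|\partial_{e_j}h|\big)_+\,d\mathfrak m\le8N_0^{-1/r}\|h\|\qquad\text{for all }h\in\mathcal W .
\end{equation}

Given $h$, we maintain a closed convex set containing $h$, initially $\mathcal W$, and write $\hat h$ for its element of least norm. Run through $\gamma\in\mathcal S$ in decreasing order. As long as $s\,\partial_{e_j}(h-\hat h)>\gamma$ for some $j$ and some sign $s$, record $(j,s,\gamma)$ and intersect the set with $\{h':s\,\partial_{e_j}(h'-\hat h)\ge\gamma\}$.

Let $\hat h'$ be the new element of least norm. The midpoint of $\hat h$ and $\hat h'$ lies in the old set, so Clarkson's inequality gives
\[
\|\hat h'\|^r-\|\hat h\|^r\ge2^{1-r}\|\hat h'-\hat h\|^r\ge2^{1-r}(\gamma/\varrho)^r .
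\]
Since $\|\hat h\|\le\|h\|$ throughout, the sum of $\gamma^r$ over all records is at most $2^{r-1}\varrho^r\|h\|^r$.

At the end of stage $\gamma$ put $v_\gamma(e):=\partial_e\hat h$. This function is determined by the list of records so far, and we define its length to be the length of that list. Summing a geometric series gives the first bound. The second follows from \eqref{eq:pool} applied to $h-\hat h$.
\end{proof}

\section{Graph theory and cut counting}\label{sec:graph}

In a finite graph with non-negative edge weights, the cut value of a vertex set is the total weight of the edges leaving it. We need two classical theorems.
\begin{itemize}
\item (Karger and Stein \cite{KS}) Suppose a graph has $t$ vertices and all its non-trivial cuts have value at least $c>0$. For $\alpha\in\mathbb N$, at most $t^{2\alpha}$ of these cuts have value at most $\alpha c$.
\item (Lov\'asz \cite{Lovasz}) In a multigraph with even degrees, the edges at a vertex $z$ can be paired, and each pair $xz,zy$ replaced by $xy$, without changing the edge connectivity between any two vertices other than $z$.
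\end{itemize}
Combining the two in the following way is an idea from \cite{FHHP}.

\begin{lemma}\label{lem:cuts}
Let $t\ge1$ vertices of a finite weighted graph be marked as terminals, and suppose that every cut separating two terminals has value at least $c>0$. For $\alpha\in\mathbb N$, the vertex sets of cut value at most $\alpha c$ have at most $4t^{4\alpha}$ different intersections with the set of terminals.
\end{lemma}
\begin{proof}
Increase each weight by a factor of at most two to make it rational, and rescale so that all weights are even integers. Remove the non-terminals one at a time by Lov\'asz's theorem. No cut value increases, and the connectivities between terminals are unchanged. Now apply the Karger--Stein bound with $2\alpha$, counting both sides of each cut and the two trivial sets.
\end{proof}

\section{Geometric graph setting and covering numbers}\label{sec:setting}

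From now on $(X,\mu)$ is a standard Borel probability space and $w:X\times X\to[0,1]$ is symmetric and measurable. We write $x\sim y$ if $w(x,y)>0$, and $\osc f:=\sup f-\inf f$. The degree, the operator $P$ and the variations \eqref{eq:energies} are as in the introduction.

\begin{assumptions}\label{assum}
There are constants $\theta>0$ and $D,K,r\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] The kernel is connected: $\E^1(\one_E)>0$ whenever $0<\mu(E)<1$.
\item[(ii)] $\theta\le\deg(x)\le D\theta$ for every $x\in X$.
\item[(iii)] Inequality \eqref{eq:H} holds for all $f\in L^r(\mu)$ and all $x\sim y$.
\end{enumerate}
\end{assumptions}

It is convenient to measure mass in numbers of vertices. For $n\ge2$ put
\[
\lambda:=n\mu,\qquad k:=n\theta,\qquad Q_p(f):=\iint w(x,y)|f(x)-f(y)|^p\,d\lambda\,d\lambda=nk\,\E^p(f),
\]
and $\Per(E):=Q_1(\one_E)$. Then \eqref{eq:H} reads $|Pf(x)-Pf(y)|^r\le Kk^{-2}Q_r(f)$.

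\begin{lemma}\label{lem:iso}
Under Assumptions~\ref{assum}, every measurable $E\subset X$ satisfies
\begin{equation}\label{eq:iso}
\Per(E)\ge\min\big\{\tfrac34k\lambda(E),\ \tfrac34k\lambda(E^c),\ 9^{-r}k^2/K\big\}.
\end{equation}
Moreover, $\osc Pf\le9^rK\theta^{-1}\E^1(f)$ for $f\in L^1(\mu)$. In particular, if $k\ge9^rKD$ and $p\ge1$, then
\begin{equation}\label{eq:osc}
\osc Pf\le n\,\E^p(f)^{1/p}.
\end{equation}
\end{lemma}
\begin{proof}
Note that $\Per(E)\ge k\int|\one_E-P\one_E|\,d\lambda$. Suppose $\Per(E)<9^{-r}k^2/K$. By (iii), $P\one_E$ changes by at most $1/9$ across an edge. If $P\one_E(x)\in[\frac14,\frac34]$ for some $x$, then $P\one_E\in[\frac18,\frac78]$ on the neighbours of $x$. These have $\lambda$-measure at least $k$, so $\Per(E)\ge k^2/8$, a contradiction.

Thus the sets $\{P\one_E<\frac14\}$ and $\{P\one_E>\frac34\}$ partition $X$, and no edge joins them. By (i) one of them is null, which gives \eqref{eq:iso}.

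Since $\osc P\one_E\le\min\{1,\lambda(E)/k,\lambda(E^c)/k\}$, the second claim holds for indicators. It follows for general $f$ by integrating over level sets. H\"older's inequality then gives \eqref{eq:osc}.
\end{proof}

\begin{remark}\label{rem:weakest}
The proof shows that (iii) with $r=1$ is equivalent to the lower bound \eqref{eq:iso} on cuts, up to an absolute factor in $K$. It also shows that (iii) for any $r$ implies (iii) for $r=1$, with $9^rK$ in place of $K$.
\end{remark}

The next lemma counts the sets of small perimeter, up to an error comparable to their boundary layer.

\begin{lemma}\label{lem:cover}
Let Assumptions~\ref{assum} hold with $r=1$, and let $k\ge16D$. For each $l\in\mathbb N$ there is a family $\mathcal N_l$ of at most $n^{C(D)l}$ sets such that every $E$ with $\Per(E)\le lk^2/K$ satisfies $\lambda(E\triangle E_0)\le136Dlk/K$ for some $E_0\in\mathcal N_l$.
\end{lemma}
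\begin{proof}
Put $t:=lk^2/K$. Let $E_1,\dots,E_M$ have perimeter at most $t$, and let their pairwise symmetric differences have $\lambda$-measure greater than $136Dt/k$. It suffices to bound $M$. Define
\[
J_E(x):=\int w(x,y)|\one_E(x)-\one_E(y)|\,d\lambda(y),\qquad J:=\frac1M\sum_{m=1}^MJ_{E_m},
\]
so that $\int J\,d\lambda\le t$. Let $W$ be the integral operator with kernel $w$ on $L^2(\lambda)$.

\emph{Step 1: choosing terminals.} We construct points $z_j$ and functions $\psi_j\ge0$, keeping the residual $\psi:=1-\sum_j\psi_j$ non-negative. Let $Th:=W(\psi\,Wh)$, a compact self-adjoint operator. Suppose that some set $U$ has $\langle\one_U,T\one_U\rangle>k^2\lambda(U)/8$.

The functional $\langle a,Ta\rangle-\frac{k^2}8\int a\,d\lambda$ is weakly continuous on $\{0\le a\le1\}$, so it has a maximiser $a\ne0$ there. Decreasing $a$ on a subset shows that $Ta\ge k^2/16$ almost everywhere on $\{a>0\}$. On that set $W\psi\ge Ta/(Dk)\ge k/(16D)$. Also
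\[
\int a\,\big(TJ-\tfrac{k^2}{16}J\big)\,d\lambda=\int\big(Ta-\tfrac{k^2}{16}a\big)J\,d\lambda\ge0 .
\]
So some point $z_j$ has $W\psi(z_j)\ge k/(16D)$ and $TJ(z_j)\ge k^2J(z_j)/16$. Put $\psi_j:=w(z_j,\cdot)\psi$. Then
\[
\int\psi_j\,d\lambda\ge\frac k{16D},\qquad J(z_j)\le\frac{16}{k^2}\int\psi_j\,WJ\,d\lambda .
\]
We repeat this while such a set $U$ exists. The process stops after at most $16Dn/k\le n$ steps, and $\sum_jJ(z_j)\le16Dt/k$.

\emph{Step 2: the terminals distinguish the sets.} At the end, $\int\psi\,(W\one_U)^2d\lambda\le k^2\lambda(U)/8$ for every $U$. The points of $U$ at which $W\one_U<k/2$ have measure at most $2\Per(U)/k$. Hence $\int_U\psi\,d\lambda\le\lambda(U)/2+2\Per(U)/k$, that is,
\begin{equation}\label{eq:friedrichs}
\lambda(U)\le2\sum_j\int_U\psi_j\,d\lambda+\frac4k\Per(U).
\end{equation}
By Markov's inequality, at least half of the sets $E=E_m$ satisfy
\begin{equation}\label{eq:goodset}
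\sum_j\int\psi_j\,|\one_E-\one_E(z_j)|\,d\lambda\le\sum_jJ_E(z_j)\le32Dt/k .
\end{equation}
If two of these had the same vector $(\one_E(z_j))_j$, then \eqref{eq:friedrichs} would bound the measure of their symmetric difference by $(128D+8)t/k$. So their vectors are all different.

\emph{Step 3: counting.} Form a finite graph whose vertices are the atoms of the partition generated by the $E_m$, together with one terminal for each $j$. Join atoms $U,U'$ with weight $2\iint_{U\times U'}w\,d\lambda\,d\lambda$. Join terminal $j$ to atom $U$ with weight $k\int_U\psi_j\,d\lambda$. A union of atoms $U$, together with a set of terminals with indicator $s$, has cut value
\[
\Per(U)+k\sum_j\int\psi_j\,|\one_U-s_j|\,d\lambda .
\]
If $s$ is not constant, then either the second term is at least $k^2/(32D)$, or both $U$ and $U^c$ have measure at least $k/(32D)$. By \eqref{eq:iso}, the value is at least $k^2/(43DK)$ in both cases. A set satisfying \eqref{eq:goodset}, together with its vector, has cut value at most $33Dt$. Lemma~\ref{lem:cuts} gives $M\le8n^{4\alpha}$ with $\alpha=\lceil1419D^2l\rceil$.
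\end{proof}

We now verify (iii) for geometric graphs. Three steps of the random walk spread mass over a set that is exponentially larger than a ball, and this gain pays for a small change of radius. We write $\omega_d$ for the volume of the unit ball in $\R^d$.

\begin{proposition}\label{prop:geometry}
There are absolute constants $\varepsilon_0,C>0$ with the following property. Let $d\ge1$ and let $X$ be either
\begin{enumerate}
\item[(a)] a closed connected Riemannian $d$-manifold with sectional curvatures in $[-1,1]$ and injectivity radius at least $1/2$, with $\varepsilon\le\varepsilon_0$; or
\item[(b)] a bounded open convex subset of $\R^d$ that contains at least a fraction $1/D$ of each ball $B(x,\varepsilon)$, $x\in X$.
\end{enumerate}
Let $\mu$ have a density $\rho$ with $\sup\rho\le D\inf\rho$. Let $w(x,y)=\one_{\operatorname{dist}(x,y)<\varepsilon}$ and $\theta=\inf\deg$. Then, for every $r\ge1$, \eqref{eq:H} holds with $K=C^rD^C$.
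\end{proposition}
\begin{proof}
In this proof $\lesssim$ hides a factor $CD^C$. Call a pair of random points $(Z,Z')$ \emph{spread} if its law is $\lesssim\theta^{-2}w\,\mu\otimes\mu$. For such a pair, Jensen's inequality gives $|\Ex f(Z)-\Ex f(Z')|^r\lesssim\theta^{-1}\E^r(f)$. Given $x\sim y$, we join the laws $P(x,\cdot)$ and $P(y,\cdot)$ by $204$ spread pairs.

Put $\vartheta:=1.002$ and $V:=\omega_d\varepsilon^d\inf\rho$. In case (a), Rauch's comparison theorem lets us choose $\varepsilon_0$ so that normal coordinates on any ball of radius $6\varepsilon$ distort distances by at most $\vartheta$ and volumes by at most $\vartheta^d$. We work in such coordinates around $x$. In both cases, using convexity in (b),
\[
\mu(B(z,s\varepsilon))\gtrsim(s/\vartheta)^dV\quad(z\in X,\ s\le1),\qquad\vartheta^{-d}V\lesssim\theta\lesssim\vartheta^dV .
\]

Let $Z_1,Z_2,Z_3$ be the positions after one, two and three steps of the chain $P$ started at $x$. Each has $\mu$-density at most $1/\theta$, so $(Z_1,Z_2)$ and $(Z_2,Z_3)$ are spread. For fixed $z$, the pairs $(a,b)$ with $x\sim a\sim b\sim z$ lie in the ellipsoid
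\[
|a-x|^2+|b-a|^2+|z-b|^2\le3\vartheta^2\varepsilon^2 .
\]
Its quadratic part has determinant $3^d$, so its volume is at most $\omega_{2d}(\sqrt3\,\vartheta^2\varepsilon^2)^d$. Furthermore,
\[
\frac{\omega_{2d}}{\omega_d^2}=(d+1)\int_0^1(t(1-t))^{d/2}\,dt\le(d+1)2^{-d}.
\]
It follows that $\Prob(Z_2\sim z)\lesssim\beta_d:=(d+1)(\sqrt3\,\vartheta^6/2)^d$. Hence $Z_3$ has $\mu$-density $\lesssim\beta_d/\theta$. The same statements hold for the chain $Z_1',Z_2',Z_3'$ started at $y$.

Couple $Z_3$ and $Z_3'$ optimally for the quadratic cost in the coordinates, and put $Y_j:=(1-\frac j{100})Z_3+\frac j{100}Z_3'$ for $0\le j\le100$. By McCann's displacement convexity theorem \cite{McCann}, the Lebesgue density of $Y_j$ is bounded by the larger of the suprema of the two endpoint densities. So $Y_j$ has $\mu$-density $\lesssim\vartheta^{2d}\beta_d/\theta$. All these points lie in $B(x,4\varepsilon)$, so $\operatorname{dist}(Y_j,Y_{j+1})<0.09\varepsilon$.

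Given the $Y_j$, draw $Y_j'$ from $\mu$ conditioned on $B(Y_j,0.91\varepsilon)$. It is adjacent to both $Y_j$ and $Y_{j+1}$, and its conditional density is $\lesssim(\vartheta^2/0.91)^d/\theta$. The pairs $(Y_j,Y_j')$ and $(Y_j',Y_{j+1})$ therefore have densities
\[
\lesssim(d+1)\big(\sqrt3\,\vartheta^{10}/1.82\big)^d\,\theta^{-2}\le(d+1)(0.98)^d\,\theta^{-2}\lesssim\theta^{-2}.
\]
These $200$ pairs are spread, which completes the chain.
\end{proof}

\begin{remark}
Part (i) of Assumptions~\ref{assum} holds in both cases. Part (ii) holds with ratio $D$ on round spheres and flat tori, and with ratio $D^2$ in case (b). On a general manifold as in (a), it holds with ratio $CD$ when $\varepsilon\le d^{-1/2}$, by volume comparison.
\end{remark}

\section{Functional inequalities on the sampled graph}\label{sec:main}

Throughout this section we fix $p\in[1,\infty)$, $\delta\in(0,1)$ and $A\ge3$. Assumptions~\ref{assum} are in force, with $r=1$ if $p=1$ and $r=\max\{p,2\}$ if $p>1$. The points $x_1,\dots,x_n$, $n\ge2$, are independent with law $\mu$, and
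\begin{equation}\label{eq:degree}
k=n\theta\ge C_*K\log n .
\end{equation}
Each result asserts the existence of a suitable $C_*=C_*(p,D,\delta,A)$, unless a further dependence is stated. Since $n\ge k$, taking $C_*$ large makes $n$ large. Constants $C$ depend only on $p$ and $D$, and subscripts indicate further dependence.

We place the sample and the continuum side by side in $Y:=\{1,\dots,n\}\sqcup X$. The first part carries the counting measure $\nu$ and the second carries $\lambda$. A function on $Y$ is a pair $g=(u,f)$. Functions of position, such as $w$ and $Pf$, are evaluated at $x_i$ when their argument is the index $i$. The total energy is
\[
Q(g):=\iint w(y,z)|g(y)-g(z)|^p\,d(\nu+\lambda)\,d(\nu+\lambda)=nk\big(\GE^p(u)+2\M^p(u,f)+\E^p(f)\big).
\]
For a measure $\sigma\le\nu+\lambda$, the cost of inserting a vertex at $x$ is
\[
F_g^\sigma(x):=\min_{c\in\R}\int w(x,y)|c-g(y)|^p\,d\sigma(y).
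\]
Taking for $c$ the value of $g$ shows that $\int F^\sigma_g\,d(\nu+\lambda)\le Q(g)$.

\subsection{A uniform law of large numbers}

\begin{proposition}\label{prop:ulln}
With probability at least $1-n^{-A}$, the following holds for all $\sigma=\alpha\nu+\alpha'\lambda$ with $\alpha,\alpha'\in\{\frac13,1\}$ and all bounded $g$ with $\osc g\le n^AQ(g)^{1/p}$:
\[
\Big|\int F_g^\sigma\,d\nu-\int F_g^\sigma\,d\lambda\Big|\le\delta\,Q(g).
\]
\end{proposition}

We first fix some conventions for the proof. Let $\mathcal G:=\{g:|g|\le n^A\}$. On $\mathcal G$ all the energies are bounded by a fixed power of $n$. They are continuous on $\R^n\times L^p(\mu)$, so their suprema over $\mathcal G$ are measurable.

We write $o_*$ for a quantity of modulus at most $C'n^{-A-1}$. Here $C'$ may depend on $p,D,A$ and the auxiliary parameters below, but not on $n$, $g$, $K$, the kernel or $C_*$. For fixed $c_0>0$ and large $C_*$, any fixed power of $n$ times $e^{-c_0k}$ is $o_*$.

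Let $X_0:=\{x\in X:\sum_iw(x,x_i)>3Dk\}$. By the Chernoff and Markov inequalities there is an absolute $c_0>0$ such that the event
\[
\mathcal D:=\{\text{no $x_i$ lies in $X_0$, and }\lambda(X_0)\le e^{-c_0k}\}
\]
has probability at least $1-e^{-c_0k}$.

\begin{lemma}\label{lem:signs}
Let $\eta\in(0,1)$ and allow $C_*$ to depend on $\eta$. Fix a sample in $\mathcal D$ and a non-empty $I\subset\{1,\dots,n\}$. Let $\sigma:=\alpha\nu|_{I^c}+\alpha'\lambda$ with $\alpha,\alpha'\in\{\frac13,1\}$, and put
\[
F_i:=F_g^\sigma(x_i),\qquad B:=\iint w(y,z)|g(y)-f(z)|^p\,d\sigma(y)\,d\lambda(z),\qquad U:=B+\sum_{i\in I}F_i .
\]
Then $\Ex_\xi\sup_{g\in\mathcal G}\big[\sum_{i\in I}\xi_iF_i-\eta U\big]\le o_*$.
\end{lemma}
\begin{proof}
Sums over $i$ run over $I$. Put $\Delta:=4Dk$ and $\pi_i:=w(x_i,\cdot)\sigma$. The mass $k_i$ of $\pi_i$ lies in $[k/3,\Delta]$. From $\sigma\ge\lambda/3$ and Jensen's inequality,
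\begin{equation}\label{eq:basic}
Q_p(f)\le3B,\qquad k\int|g-Pf|^p\,d\sigma\le B .
\end{equation}
Lemma~\ref{lem:linear} applies on $Y\setminus X_0$, and the set $X_0$ contributes at most $ne^{-c_0k}$ to \eqref{eq:linear}. So, for fixed $\beta$ and $b\ge2$ and large $C_*$, we may use \eqref{eq:linear} with these $\pi_i$ and with
\begin{equation}\label{eq:params}
N=n^b,\qquad|\mathcal A|\le n^b,\qquad\Ex R\le n^{-b}.
\end{equation}
The exponent $b$ will depend only on $p,D,A$.

\medskip
\emph{The case $p=1$.} A median minimises the insertion cost for all level sets at once. Hence $F_i$ and $B$ are the integrals over $t\in[-n^A,n^A]$ of their values at $\one_{g>t}$. It is thus enough to prove the bound $n^{-A}o_*$ for the supremum over $\{0,1\}$-valued $g$. Let $f=\one_E$.

If $\Per(E)<k^2/(9K)$, then by \eqref{eq:iso}, after replacing $g$ by $1-g$ if necessary, $k\lambda(E)\le\frac43\Per(E)$. In this case we take $E_0=\emptyset$, with length $l=0$. Otherwise we take $l=\lceil K\Per(E)/k^2\rceil$ and $E_0\in\mathcal N_l$ from Lemma~\ref{lem:cover}. The pairs $(E_0,l)$ form an $n^b$-ary codebook for large $b$, and
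\[
k\lambda(E\triangle E_0)\le CB,\qquad l\le CKB/k^2 .
\]

Let $\varphi$ be the indicator of $\{P\one_{E_0}>1/2\}$ on $Y$, and let $a:=|g-\varphi|$. Then $a\le2|g-Pf|+2P\one_{E\triangle E_0}$. Degrees with respect to $\sigma$ are at most $\Delta$ outside $X_0$, so \eqref{eq:basic} gives
\[
k\,\sigma(a\ne0)\le CB+Cne^{-c_0k}.
\]
Let $\varphi_i\in\{0,1\}$ be a majority value of $\varphi$ under $\pi_i$. Set $h_i(y,0):=|\varphi(y)-\varphi_i|$ and $h_i(y,1):=1-h_i(y,0)$. These functions depend only on $E_0$, and $h_i(\cdot,0)=0$ when $l=0$. The numbers
\[
T_i:=\int h_i(y,a(y))\,d\pi_i=\int|g-\varphi_i|\,d\pi_i
\]
satisfy $F_i=\min\{T_i,k_i-T_i\}$ and $T_i\le F_i+2\pi_i(a\ne0)$. By Lemma~\ref{lem:contraction} we may replace $\sum_i\xi_iF_i$ by $\sqrt2\sum_i\xi_iT_i$. By \eqref{eq:linear},
\[
\sum_i\xi_iT_i\le C\Big(\beta+\frac{bK\log n}{\beta k}\Big)U+Cne^{-c_0k}+R .
\]
Choose $b\ge2A+1$, then $\beta$ small, then $C_*$ large. This settles the case $p=1$.

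\medskip
\emph{The case $p>1$.} We use parameters $\kappa\le1/2$, $\tau\le\kappa/2$, $M\ge1$ and $\beta$, chosen in this order before $C_*$. Let $\mathcal S$ be the set of powers of two in $[n^{-b_0},n^{b_0}]$, where $b_0=b_0(p,A)$ is large. Put
\[
z_i:=g-Pf(x_i),\qquad Z_i:=\int|z_i|^p\,d\pi_i .
\]
If $c$ attains the minimum defining $F_i$, then $k|c-Pf(x_i)|^p\le3F_i$ by Jensen's inequality. Hence $F_i\le Z_i\le CF_i$.

\emph{Step 1: separating the scales.} Let $\mathcal C$ be a finite $\kappa$-net of the annulus $\{c\in\mathbb C:1\le|c|\le2\}$. Choose Lipschitz functions $\psi_0,\psi:[0,\infty)\to[0,1]$ as follows. The function $\psi_0$ is supported in $[1/2,2]$ and satisfies $\sum_{j\in\mathbb Z}\psi_0(2^jt)=1$ for $t>0$. The function $\psi$ is supported in $[\kappa,2/\kappa]$ and equals one on $[2\kappa,1/\kappa]$. For $\zeta\in\mathbb C$ and $c\in\mathcal C$ let
\[
\chi_0(\zeta):=|\zeta|^p\psi_0(|\zeta|),\qquad\chi_c(\zeta):=\big(|c-\zeta|^p-|c|^p-|\zeta|^p\big)\psi(|\zeta|).
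\]
These functions vanish for $|\zeta|\le\kappa$. Their suprema and Lipschitz constants are at most $C_\kappa$. The mean value theorem, applied for $|\zeta|\le2\kappa$ and for $|\zeta|\ge1/\kappa$, shows that
\begin{equation}\label{eq:cutoff}
\big|\,|c|^p+|\zeta|^p+\chi_c(\zeta)-|c-\zeta|^p\big|\le C\kappa(|c|^p+|\zeta|^p).
\end{equation}
Given functions $z_{i,\gamma}:Y\to\mathbb C$ for $\gamma\in\mathcal S$, define
\[
L_{i,\gamma,c}:=\gamma^p\int\chi_c(z_{i,\gamma}/\gamma)\,d\pi_i,\qquad\widetilde F_i:=\sum_\gamma L_{i,\gamma,0}+\min\Big\{0,\min_{\gamma\in\mathcal S,\,c\in\mathcal C}\big(k_i|\gamma c|^p+L_{i,\gamma,c}\big)\Big\}.
\]
Let $e_{i,\gamma}$ be complex numbers of modulus one, and put
\[
\Err_i:=\sum_\gamma\gamma^p\,\pi_i\big(|z_{i,\gamma}-e_{i,\gamma}z_i|>\tau\gamma\big).
\]
We claim that
\begin{gather}
|\widetilde F_i-F_i|\le(C\kappa+C_\kappa\tau)Z_i+C_\kappa\Err_i+o_*/n,\label{eq:approx}\\
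\sum_{\gamma}\sum_{c\in\mathcal C\cup\{0\}}\gamma^p\int|\chi_c(z_{i,\gamma}/\gamma)|\,d\pi_i\le C_\kappa(Z_i+\Err_i).\label{eq:size}
\end{gather}

Suppose first that $z_{i,\gamma}=e_{i,\gamma}z_i$. Then $\sum_\gamma L_{i,\gamma,0}=Z_i+o_*/n$ for large $b_0$. Write $H:=\int|\bar e_{i,\gamma}\gamma c-z_i|^p\,d\pi_i$. We have $H\ge F_i$ because $z_i$ is real, and $k_i|\gamma c|^p\le2^p(H+Z_i)$. By \eqref{eq:cutoff},
\[
\big|Z_i+k_i|\gamma c|^p+L_{i,\gamma,c}-H\big|\le C\kappa(H+Z_i).
\]
For small $\kappa$ this gives $\widetilde F_i\ge F_i-C\kappa Z_i-o_*/n$.

For the opposite bound, let $c_*\in\R$ minimise $\int|c_*-z_i|^pd\pi_i$, so that $k_i|c_*|^p\le2^pZ_i$. If $|c_*|\le2n^{-b_0}$, then $Z_i\le F_i+o_*/n$, and we use the entry $0$ of the minimum. Otherwise some pair $(\gamma,c)$ has $|\bar e_{i,\gamma}\gamma c-c_*|\le\kappa|c_*|$. For this pair $H\le F_i+C\kappa Z_i$, by Minkowski's inequality. This proves \eqref{eq:approx} in the special case.

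To pass to general $z_{i,\gamma}$, and to obtain \eqref{eq:size}, use the two bounds
\[
|\chi_c(\zeta')-\chi_c(\zeta)|\le C_\kappa\big(\tau\one_{|\zeta|\ge\kappa/2}+\one_{|\zeta'-\zeta|>\tau}\big),\qquad\sum_\gamma\gamma^p\one_{|z_i|\ge\kappa\gamma/2}\le C_\kappa|z_i|^p .
\]

\emph{Step 2: wrapping the values around a circle.} If $p\ge2$, let $\Phi_\gamma(t):=t$. If $p<2$, let $\Phi_\gamma(t):=M\gamma\exp(\mathrm it/(M\gamma))$. Put $g_\gamma:=\Phi_\gamma\circ g$, $f_\gamma:=\Phi_\gamma\circ f$ and $e_{i,\gamma}:=\Phi_\gamma'(Pf(x_i))$. We claim that, for large $M$,
\begin{equation}\label{eq:wrap}
\sum_\gamma\gamma^p\,\pi_i\big(|g_\gamma-Pf_\gamma(x_i)-e_{i,\gamma}z_i|>\tau\gamma/3\big)\le\tau Z_i .
\end{equation}
For $p\ge2$ the left-hand side vanishes, so let $p<2$. The first-order Taylor remainder of $\Phi_\gamma$ for an increment $t$ is at most
\[
\min\{t^2/(2M\gamma),\,2|t|\}\le2(M\gamma)^{1-p}|t|^p .
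\]
Expand around $Pf(x_i)$. Since $Pz_i(x_i)=0$ and $P|z_i|^p(x_i)\le3Z_i/k$, we find
\[
|g_\gamma-Pf_\gamma(x_i)-e_{i,\gamma}z_i|\le\frac{z_i^2}{2M\gamma}+6(M\gamma)^{1-p}\frac{Z_i}k .
\]
The first term exceeds $\tau\gamma/6$ only if $\gamma^2<3z_i^2/(\tau M)$. The second does so only if $\gamma^p<36M^{1-p}Z_i/(\tau k)$. So the sum in \eqref{eq:wrap} is at most $C((\tau M)^{-p/2}+M^{1-p}/\tau)Z_i$, which proves the claim.

Wrapping lets us use quadratic energies when $p<2$. Indeed $|\Phi_\gamma(s+t)-\Phi_\gamma(s)|\le\min\{|t|,2M\gamma\}$, and $\sum_\gamma\gamma^{p-2}\min\{|t|,2M\gamma\}^2\le C_M|t|^p$. Thus, for $p<2$,
\begin{equation}\label{eq:quadratic}
\sum_\gamma\gamma^{p-2}\Big(Q_2(f_\gamma)+k\int|g_\gamma-Pf_\gamma|^2\,d\sigma\Big)\le C_MB .
\end{equation}

\emph{Step 3: coding.} We decompose
\[
g_\gamma(y)-Pf_\gamma(x_i)=\big[Pf_\gamma(y)-Pf_\gamma(x_i)\big]+\big[g_\gamma(y)-Pf_\gamma(y)\big].
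\]
Let $a_\gamma(y)$ be the second bracket, with real and imaginary parts rounded towards zero to multiples of $\tau\gamma/6$. The rounding error is at most $\tau\gamma/3$. The bracket has modulus at most $2n^A$, so $a_\gamma$ takes values in a fixed set of size at most $n^b$, for large $b$.

For the first bracket we use Lemma~\ref{lem:coding}. Let $\mathcal W$ be the closure in $L^r(w\,\lambda\otimes\lambda)$ of the differences $h(x)-h(y)$ with $h\in L^r(\mu)$. Let $\mathsf E:=\{(i,y):x_i\sim y\}$, and let $\mathfrak m$ be the normalisation of $\sum_i\delta_i\otimes\pi_i$. By (iii), the functionals $\partial_{(i,y)}h:=Ph(y)-Ph(x_i)$ extend to $\mathcal W$ with norm at most $(K/k^2)^{1/r}\le1$.

Apply the lemma to the real and imaginary parts of $12f_\gamma/\tau$, and multiply the codes at scale $\gamma$ by $\tau/12$. We obtain a complex function $v_\gamma(i,y)$, whose length is defined as the sum of the two lengths. It is within $\tau\gamma/3$ of the first bracket outside an exceptional set. We take for $N_0$ a fixed power of $n$, so large that these sets contribute $o_*$ to $\sum_i\Err_i$. The complex codes then form an $n^b$-ary codebook for large $b$.

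Put $z_{i,\gamma}:=v_\gamma(i,\cdot)+a_\gamma$. By \eqref{eq:wrap},
\begin{equation}\label{eq:err}
\sum_i\Err_i\le\tau\sum_iZ_i+o_* .
\end{equation}
We also have
\begin{equation}\label{eq:budget}
k\sum_\gamma\gamma^p\,\sigma(a_\gamma\ne0)\le C_{\tau,M}B,\qquad\sum_\gamma\gamma^p\,\ell(v_\gamma)\le C_{\tau,M}\frac{KB}{k^2}.
\end{equation}
For $p\ge2$ we have $f_\gamma=f$. The first bound then follows from \eqref{eq:basic} by summing a geometric series, and the second is the length estimate of Lemma~\ref{lem:coding}. For $p<2$, use Chebyshev's inequality and $\gamma^2\ell(v_\gamma)\le C_\tau Kk^{-2}Q_2(f_\gamma)$ at each scale, and sum with \eqref{eq:quadratic}.

\emph{Step 4: conclusion.} By \eqref{eq:approx} and \eqref{eq:err}, we can choose $\kappa$ and then $\tau$ so that $\sum_i|\widetilde F_i-F_i|\le\eta U/3+o_*$. The minimum in $\widetilde F_i$ is a $1$-Lipschitz function of $(L_{i,\gamma,c})_{\gamma,c}$, and this function does not depend on $g$. By Lemma~\ref{lem:contraction}, the expectation to be estimated is at most
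\[
\Ex\sup_g\Big[\sum_{\gamma}\sum_i\xi_iL_{i,\gamma,0}-\frac\eta3U\Big]+\Ex\sup_g\Big[\sqrt2\sum_{\gamma,\,c\in\mathcal C}\sum_i\xi_{i,\gamma,c}L_{i,\gamma,c}-\frac\eta3U\Big]+o_* .
\]
For each $(\gamma,c)$, apply \eqref{eq:linear} with $h_i^v(y,a):=C_\kappa^{-1}\chi_c((v(i,y)+a)/\gamma)$, and call the remainder $R_{\gamma,c}$. The condition on length zero holds because $\chi_c(0)=0$. Multiply by $C_\kappa\gamma^p$ and sum. By \eqref{eq:size}, \eqref{eq:err} and \eqref{eq:budget}, each of the two signed sums is at most
\[
C_{\kappa,\tau,M}\Big(\beta+\frac{bK\log n}{\beta k}\Big)U+C_\kappa\sum_{\gamma,c}\gamma^pR_{\gamma,c}+o_* .
\]
For $b\ge pb_0+A+1$, the middle term has expectation $o_*$ by \eqref{eq:params}. Finally choose $\beta$ small and $C_*$ large, so that the first term is at most $\eta U/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ulln}]
Fix $\sigma$, let $\eta>0$ be small, and write $F:=F_g^\sigma$ for $g\in\mathcal G$. The function $F$ depends on the points at which it is evaluated, and we begin by removing this dependence. For $I\subset\{1,\dots,n\}$ of size $m:=\lceil\eta n\rceil$, let $F^I$ be the insertion cost for the measure $\alpha\nu|_{I^c}+\alpha'\lambda$. Let $B^I$ be the corresponding quantity $B$ of Lemma~\ref{lem:signs}.

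Work on $\mathcal D$ and let $x\notin X_0$. Let $c(x)$ and $c^I(x)$ attain $F(x)$ and $F^I(x)$. Both measures dominate $\lambda/3$, so $k|c(x)-c^I(x)|^p\le CF(x)$. Using $c^I(x)$ as a competitor for $F(x)$ gives
\begin{equation}\label{eq:leaveout}
0\le F(x)-F^I(x)\le C\sum_{j\in I}w(x,x_j)\Big(|u_j-c(x)|^p+\frac{F(x)}k\Big).
\end{equation}
The same sum over all $j\le n$ is at most $CF(x)$. Hence the average of \eqref{eq:leaveout} over all $I$ is at most $C\eta F(x)$.

For $x=x_i$ we average over the sets $I$ containing $i$, and the term $j=i$ needs separate treatment. Since
\[
k|u_i-c(x_i)|^p\le C\int w(x_i,y)|u_i-f(y)|^p\,d\lambda(y)+CF(x_i),
\]
these terms add up to at most $CQ(g)/k$. Therefore, on $\mathcal D$,
\begin{equation}\label{eq:decoupled}
\Big|\int F\,d\nu-\int F\,d\lambda\Big|\le\frac nm\avg_I\Big|\sum_{i\in I}\Big(F^I(x_i)-\int F^Id\mu\Big)\Big|+C\eta\,Q(g)+o_* .
\end{equation}

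We now symmetrise with an offset, as in \cite{LRS}. Define the non-negative random variables
\[
S_I^\pm:=\sup_{g\in\mathcal G}\Big[\pm\sum_{i\in I}\Big(F^I(x_i)-\int F^Id\mu\Big)-\eta^2\sum_{i\in I}\Big(F^I(x_i)+\int F^Id\mu\Big)-2\eta^2B^I\Big].
\]
Given $(x_j)_{j\notin I}$, the functions $F^I$ and the numbers $B^I$ are deterministic. By Jensen's inequality we may replace $\int F^Id\mu$ by $F^I(x_i')$, where the $x_i'$ are independent copies of the $x_i$. Exchanging $x_i$ and $x_i'$ at random leaves the offset unchanged, and so
\[
\Ex S_I^\pm\le2\,\Ex\sup_{g\in\mathcal G}\Big[\sum_{i\in I}\xi_iF^I(x_i)-\eta^2\Big(B^I+\sum_{i\in I}F^I(x_i)\Big)\Big]\le o_* .
\]
The last step uses Lemma~\ref{lem:signs} on $\mathcal D$ and the polynomial bound on its complement.

The offset in $S_I^\pm$ is at most $4\eta^2Q(g)$, and $n/m\le1/\eta$. With \eqref{eq:decoupled} we obtain
\[
\Ex\sup_{g\in\mathcal G}\Big(\Big|\int F\,d\nu-\int F\,d\lambda\Big|-C\eta\,Q(g)\Big)\le o_* .
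\]
The supremum is non-negative. Take $C\eta=\delta/2$. By Markov's inequality, the supremum is at most $\delta/2$ for all four measures $\sigma$, with probability at least $1-n^{-A}$. A non-constant $g$ as in the statement can be rescaled to have $Q(g)=1$, and then shifted into $\mathcal G$. This proves the proposition.
\end{proof}

\subsection{Extension and restriction}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty)$, $D\ge1$, $\delta\in(0,1)$ and $A\ge3$. There is $C_*=C_*(p,D,\delta,A)$ with the following property. Let Assumptions~\ref{assum} hold, with $r=1$ if $p=1$ and $r=\max\{p,2\}$ otherwise, and let $n\ge2$ satisfy $n\theta\ge C_*K\log n$. Then, with probability at least $1-n^{-A}$, both statements below hold.
\begin{enumerate}
\item[(a)] For every $u\in\R^n$ there is $f:X\to[\min u,\max u]$ with
\[
\E^p(f)\le(1+\delta)\,\GE^p(u),\qquad\M^p(u,f)\le2\,\GE^p(u).
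\]
\item[(b)] For every bounded $f$ with $\osc f\le n^A\E^p(f)^{1/p}$ there is $u\in[\inf f,\sup f]^n$ with
\[
\GE^p(u)\le(1+\delta)\,\E^p(f),\qquad\M^p(u,f)\le2\,\E^p(f).
\]
\end{enumerate}
For $p=2$ both assignments can be taken linear. For $p=1$ both can be taken to send indicator functions to indicator functions.
\end{theorem}
\begin{proof}
Work on the event of Proposition~\ref{prop:ulln}, with $\delta':=\delta/15$ in place of $\delta$. Fix $u$. For $s\in\{\frac13,1\}$ let $f_s$ minimise
\[
2\M^p(u,f)+s\,\E^p(f)
\]
over $f:X\to[\min u,\max u]$. A minimiser exists, because the functional is convex and continuous on a weakly compact convex subset of $L^2(\mu)$. Put $g:=(u,f_s)$ and $\sigma:=\nu+s\lambda$.

We claim that $f_s(x)$ attains $F_g^\sigma(x)$ for almost every $x$. If not, there are $c\in[\min u,\max u]$, $t>0$ and a set $E$ of positive measure on which
\[
\int w(x,y)\big(|c-g(y)|^p-|f_s(x)-g(y)|^p\big)\,d\sigma(y)\le-t .
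\]
Shrink $E$ so that $n(\osc_Ef_s)^p\le t$, and replace $f_s$ by $c$ on $E$. This changes $nk$ times the functional by at most
\[
-2t\lambda(E)+\iint_{E\times E}w(x,y)|f_s(x)-f_s(y)|^p\,d\lambda\,d\lambda\le-t\lambda(E),
\]
which contradicts minimality.

Use the claim on $X$, and the competitor $c=u_i$ at $x_i$. We find
\[
\int F_g^\sigma\,d\lambda=nk\big(\M^p(u,f_s)+s\,\E^p(f_s)\big),\qquad\int F_g^\sigma\,d\nu\le nk\big(\GE^p(u)+s\,\M^p(u,f_s)\big).
\]
By \eqref{eq:osc} and Jensen's inequality,
\[
\osc g=\osc u\le\osc Pf_s+2\max_i|u_i-Pf_s(x_i)|\le(n+2)Q(g)^{1/p}.
\]
So Proposition~\ref{prop:ulln} applies to $g$. With $q_s:=\GE^p(u)+2\M^p(u,f_s)+\E^p(f_s)$, it gives
\begin{equation}\label{eq:key}
(1-s)\,\M^p(u,f_s)+s\,\E^p(f_s)\le\GE^p(u)+\delta'q_s .
\end{equation}
For $s=\frac13$ this reads $q_{1/3}\le4\GE^p(u)+3\delta'q_{1/3}$, whence $q_{1/3}\le5\GE^p(u)$. Minimality of $f_1$ gives $q_1\le q_{1/3}$, and in particular $\M^p(u,f_1)\le2\GE^p(u)$. For $s=1$, \eqref{eq:key} now yields $\E^p(f_1)\le(1+5\delta')\GE^p(u)$. This proves (a) with $f=f_1$.

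For (b), exchange the roles of $\nu$ and $\lambda$. That is, minimise $2\M^p(u,f)+s\,\GE^p(u)$ over $u\in[\inf f,\sup f]^n$, and take $\sigma=s\nu+\lambda$. The bound on $\osc g$ is now a hypothesis, and the rest of the argument is unchanged.

For $p=2$, truncation shows that the constraints on the range can be dropped. The minimiser is then that of a strictly convex quadratic functional, and is linear in the datum. For $p=1$ and an indicator as datum, integration over level sets shows that the indicator of some level set of a minimiser is again a minimiser.
\end{proof}

\subsection{Poincar\'e inequalities, Cheeger constants and eigenvalues}

We use the norms associated with the normalised Laplacian,
\[
\|f\|_q^q:=\frac1\theta\int|f|^q\deg\,d\mu,\qquad\|u\|_q^q:=\frac1{n\theta}\sum_i|u_i|^q\deg(x_i),
\]
with the usual meaning for $q=\infty$. They are within a factor $D$ of the unweighted norms, and equal to them when $D=1$. Note that $\|u\|_q\le n^{1/p-1/q}\|u\|_p$ for $q\ge p$.

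To compare the two norms, put $[f]_q^q:=k^{-1}\sum_i\int w(x_i,y)|f(y)|^q\,d\mu(y)$. Minkowski's inequality gives
\begin{equation}\label{eq:norm1}
\big|\,\|u\|_p-[f]_p\big|\le\M^p(u,f)^{1/p}.
\end{equation}
By the Chernoff and Markov inequalities, with probability at least $1-2e^{-\delta^2k/6}$, the sum $\sum_iw(x_i,y)$ is within $\delta n\deg(y)$ of $n\deg(y)$ outside a set of $\mu$-measure $e^{-\delta^2k/6}$. On this event, if $C_*$ is large in terms of $q<\infty$, every bounded $f$ satisfies
\begin{equation}\label{eq:norm2}
\big|\,[f]_q-\|f\|_q\big|\le\delta\|f\|_q+n^{-A}\|f\|_\infty .
\end{equation}
In the proofs below we use \eqref{eq:norm2} and Theorem~\ref{thm:main} with $A+1$ in place of $A$, and with a small fixed multiple $\delta'$ of $\delta$.

Let $\mathsf P$ be the least constant such that $\inf_c\|f-c\|_p\le\mathsf P\,\E^p(f)^{1/p}$ for all bounded $f$. Define $\mathsf P_n$ in the same way from $\GE^p$. For $p=1$ the constant is determined by indicators, and $1/\mathsf P$ and $1/\mathsf P_n$ are the Cheeger constants. For $p=2$, let $\Lambda_j$ and $\Lambda_{j,n}$ be the $j$th min--max values of $\E^2(f)/\|f\|_2^2$ and $\GE^2(u)/\|u\|_2^2$. We set $\Lambda_j=\infty$ if $j>\dim L^2(\mu)$.

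\begin{theorem}\label{thm:poincare}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold with probability at least $1-n^{-A}$.
\begin{enumerate}
\item[(a)] $\mathsf P_n\le(1+\delta)\mathsf P+3$.
\item[(b)] If $p=1$, then $|\mathsf P_n-\mathsf P|\le\delta\mathsf P+3$.
\item[(c)] If $p=2$, then $|\Lambda_{j,n}^{-1/2}-\Lambda_j^{-1/2}|\le\delta\Lambda_j^{-1/2}+2$ for all $2\le j\le n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Given $u$, take $f$ from Theorem~\ref{thm:main}(a), and let $c\in[\min u,\max u]$ minimise $\|f-c\|_p$. Then $\|f-c\|_\infty\le n\|u-c\|_p$. By \eqref{eq:norm1} and \eqref{eq:norm2},
\[
(1-n^{-A})\|u-c\|_p\le\big((1+\delta')^2\mathsf P+2\big)\GE^p(u)^{1/p}.
\]

(b) It remains to bound $\mathsf P$ from above. We need only consider sets $E$ with $\min\{\|\one_E\|_1,\|\one_{E^c}\|_1\}>\E^1(\one_E)$. We have $\E^1(\one_E)=2\theta^{-1}\int_E(1-P\one_E)\deg\,d\mu$, so $P\one_E>1/2$ somewhere, and $\lambda(E)\ge k/2$. The same holds for $E^c$. By \eqref{eq:iso}, $\Per(E)\ge1$, and so $\E^1(\one_E)\ge n^{-2}$.

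Theorem~\ref{thm:main}(b) therefore applies to $\one_E$. Let $c\in[0,1]$ be optimal for the resulting $u$. By \eqref{eq:norm1} and \eqref{eq:norm2},
\[
(1-\delta')\|\one_E-c\|_1\le\big((1+\delta')\mathsf P_n+2+n^{-1}\big)\E^1(\one_E).
\]

(c) To bound $\Lambda_{j,n}^{-1/2}$ from above, we may assume $\Lambda_{j,n}<1/4$. Let $u$ be a unit vector in the span of the first $j$ eigenvectors, and let $f$ be its extension. Then
\[
\E^2(f)\le(1+\delta')\Lambda_{j,n},\qquad(1+\delta')\|f\|_2\ge1-n^{-A}-\sqrt{2\Lambda_{j,n}}>0 .
\]
So the linear extension map is injective on this span, and the min--max principle gives the bound.

For the other direction we may assume $\Lambda_j<1/4$. The operator $P$ is compact and self-adjoint for $\|\cdot\|_2$, and $\E^2(f)=2\langle f,f-Pf\rangle$. Its $j$ largest eigenvalues thus exceed $7/8$. A unit vector in the span of the corresponding eigenfunctions can be written $f=Ph$, with $\|h\|_2\le2$ and $\E^2(h)\le4\E^2(f)$. Hence $\|f\|_\infty\le2\sqrt n$, and $\osc f\le2n\,\E^2(f)^{1/2}$ by \eqref{eq:osc}. Theorem~\ref{thm:main}(b) applies on the whole span, and we conclude as before.
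\end{proof}

On the unit sphere, testing with a coordinate function gives $\Lambda_2\le\varepsilon^2$. Part (c) then shows that $\Lambda_{2,n}/\Lambda_2=1+O(\delta+\varepsilon)$ whenever $k\ge C_*\log n$, uniformly in $d$ and $\varepsilon\le\varepsilon_0$. By Cheeger's inequality and part (b), the same relative error holds for the Cheeger constant.

\subsection{Graph Sobolev inequalities}

A nonlocal energy does not itself control an $L^q$ norm with $q>p$. The continuum inequality is therefore assumed for a regularisation of $f$.

\begin{theorem}\label{thm:sobolev}
Let $p\le q\le\infty$, and let the hypotheses of Theorem~\ref{thm:main} hold, with $C_*$ depending also on $q$. Suppose that for every bounded $f$ there is $\varphi$ with
\[
\|\varphi\|_\infty\le\|f\|_\infty,\qquad\|f-\varphi\|_p\le L\,\E^p(f)^{1/p},\qquad\|\varphi\|_q\le S\,\E^p(f)^{1/p}+T\|f\|_p .
\]
Then, with probability at least $1-n^{-A}$, every $u\in\R^n$ satisfies
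\[
\|u\|_q\le(1+\delta)\Big[\big(S+2T+(L+2)n^{\frac1p-\frac1q}\big)\GE^p(u)^{1/p}+T\|u\|_p\Big].
\]
\end{theorem}
\begin{proof}
Take $f$ from Theorem~\ref{thm:main}(a), let $\varphi$ be its regularisation, and put $v_i:=P\varphi(x_i)$. By Jensen's inequality,
\[
\|u\|_q\le\|v\|_q+n^{\frac1p-\frac1q}\|u-v\|_p\le[\varphi]_q+n^{\frac1p-\frac1q}\big(\M^p(u,f)^{1/p}+[f-\varphi]_p\big),
\]
where $[\varphi]_\infty:=\|\varphi\|_\infty$. Apply \eqref{eq:norm2} to $\varphi$ and to $f-\varphi$. The resulting supremum-norm terms total at most $3n^{-A}\|u\|_\infty\le3n^{1-A}\|u\|_q$, and are absorbed on the left. Now insert the hypotheses on $\varphi$, the bounds of Theorem~\ref{thm:main}(a), and
\[
(1-\delta')\|f\|_p\le(1+n^{-A})\|u\|_p+2\,\GE^p(u)^{1/p},
\]
which follows from \eqref{eq:norm1} and \eqref{eq:norm2}.
\end{proof}

\begin{corollary}\label{cor:torus}
Let $1<p<\infty$ and $p\le q\le\infty$. Let $\mu$ be uniform on $\R^d/\mathbb Z^d$ and let $w=\one_{\operatorname{dist}<\varepsilon}$ with $\varepsilon\le\varepsilon_0$. Put $h:=\varepsilon/\sqrt{d+2}$. Suppose that $\|\varphi\|_q\le S\|\nabla\varphi\|_p+T\|\varphi\|_p$ for all Lipschitz $\varphi$. If $n\ge2$ and $n\omega_d\varepsilon^d\ge C_*(p,q,\delta,A)\log n$, then, with probability at least $1-n^{-A}$, every $u$ satisfies
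\[
\|u\|_q\le(1+\delta)\Big[\Big(c_pS+C_ph\big(T+n^{\frac1p-\frac1q}\big)\Big)\big(h^{-p}\GE^p(u)\big)^{1/p}+T\|u\|_p\Big].
\]
The constants $c_p,C_p$ depend only on $p$, and $c_2=1$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:geometry}, Assumptions~\ref{assum} hold with $D=1$ and $K=K(p)$. We use the mollifier of \cite{BIK}. Let $Z$ be uniform in the unit ball, let $j(z):=\frac{d+2}2(1-|z|^2)$, and set $\varphi(x):=\Ex[j(Z)f(x+\varepsilon Z)]$. Then $\Ex j(Z)=1$, so $f\mapsto\varphi$ is a contraction in $L^p$ and in $L^\infty$. Moreover,
\[
\nabla\varphi(x)=\frac{d+2}\varepsilon\,\Ex\big[Z\,(f(x+\varepsilon Z)-f(x))\big].
\]
With $p'=p/(p-1)$, H\"older's inequality gives
\[
\|f-\varphi\|_p\le\|j(Z)\|_{L^{p'}}\,\E^p(f)^{1/p},\qquad\|\nabla\varphi\|_p\le h^{-1}\big\|\sqrt{d+2}\,Z_1\big\|_{L^{p'}}\,\E^p(f)^{1/p}.
\]
We have $\Prob(j(Z)>t)\le e^{-t/3}$. The variable $\sqrt{d+2}\,Z_1$ has variance one, and its even moments are at most those of a standard Gaussian. Both norms are thus bounded independently of $d$, and Theorem~\ref{thm:sobolev} applies.
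\end{proof}

The term $hn^{1/p-1/q}$ is necessary, by the test function used in \cite{MvG}. On $\mathcal D$, the indicator of one vertex has $\|u\|_q=n^{-1/q}$, $\|u\|_p=n^{-1/p}$ and $\GE^p(u)\le6/n$. Consider a sequence of triples $(n,d,\varepsilon)$ as in the corollary, along which $S$ and $T$ stay bounded. The Sobolev constants for $h^{-p}\GE^p$ then stay bounded if and only if $\varepsilon d^{-1/2}n^{1/p-1/q}$ does.

\section{Discussion}\label{sec:discussion}

\subsection{Vertex sampling in finite graphs}\label{sec:finite}

Let $X$ be the vertex set of a connected $\Delta$-regular graph on $N$ vertices. Let $\mu$ be uniform and $w$ the adjacency matrix, so that $\theta=\Delta/N$ and $D=1$. The sampled graph is the subgraph induced on $n$ vertices drawn with replacement. Its mean degree is about $k=n\Delta/N$.

\begin{enumerate}
\item Let $\kappa\in(0,1]$, and suppose that every vertex set $E$ sends at least $\kappa\Delta\min\{|E|,|E^c|,\Delta\}$ edges to its complement. As in the proof of Lemma~\ref{lem:iso}, \eqref{eq:H} holds with $r=1$ and $K=1/\kappa$. So for $k\ge C_*\kappa^{-1}\log n$, every cut of the sample is close to a cut of the original graph whose normalised value is at most $1+\delta$ times as large. The conductances agree in the sense of Theorem~\ref{thm:poincare}(b). The hypothesis plays the role of the minimum cut in Karger's theorem \cite{Karger}. It allows conductance of order $\Delta/N$.

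\item Suppose the graph is edge-transitive. Let $\phi_j$ be an orthonormal eigenbasis of $P$ in $L^2(\mu)$, with eigenvalues $1=\beta_1>\beta_2\ge\cdots$. Then
\[
\sup_f\frac{|Pf(x)-Pf(y)|^2}{\E^2(f)}=\sum_{j\ge2}\frac{\beta_j^2\,(\phi_j(x)-\phi_j(y))^2}{2(1-\beta_j)}.
\]
This is a smoothed effective resistance, and it takes the same value on every edge. Averaging over the edges, as in Foster's identity, shows that the value is $\sum_{j\ge2}\beta_j^2\le\operatorname{tr}P^2=1/\theta$. So \eqref{eq:H} holds with $r=2$ and $K=1$. With Remark~\ref{rem:weakest}, Theorems~\ref{thm:main} and~\ref{thm:poincare} apply for each $p\in[1,2]$ once $k\ge C_*\log n$, where $C_*$ is the same for all such graphs.
\end{enumerate}

\subsection{Optimality of the degree condition}\label{sec:sharp}

Let $K_0\ge2$ and let $L$ be a large integer. On $\R/\mathbb Z$ with uniform measure, take the $L$ arcs $[j/L,(j+1+1/K_0)/L]$. Put $w(x,y)=1$ if $x$ and $y$ share an arc, and $w(x,y)=0$ otherwise. Parts (i) and (ii) of Assumptions~\ref{assum} hold with $\theta=1/L$ and $D=3$.

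Consider a subset of an arc with measure at least $1/(K_0L)$, such as the overlap with the next arc. By Jensen's inequality, the means of $f$ over the subset and over the arc differ by at most $(K_0\theta^{-1}\E^r(f))^{1/r}$. Hence \eqref{eq:H} holds with $K=C^rK_0$.

Now let $n\to\infty$ with $L\ge\sqrt n$ and $k=n/L\le\frac14K_0\log n$. Each overlap contains no sample point with probability at least $n^{-1/4-o(1)}$, and these events are negatively correlated. With probability tending to one, each quarter of the circle contains both an empty overlap and a sample point. The graph is then disconnected. This is incompatible with Theorem~\ref{thm:main}(a), which forces $u$ to be constant when $\GE^p(u)=0$. So the product $K\log n$ in \eqref{eq:degree} is optimal up to a constant.

\subsection{Future work}

For $1<p<2$ we assumed \eqref{eq:H} with $r=2$. We do not know whether $r=p$ suffices. A proof would need a substitute for both the cut counting in Lemma~\ref{lem:cover} and the uniform convexity in Lemma~\ref{lem:coding}.

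We have not optimised the dependence of $C_*$ on $\delta$. In a fixed dimension, \cite{Divol} gives precise rates for individual eigenvalues, and one may ask whether those rates also hold uniformly in $d$.

Finally, our results stop at a constant multiple of the connectivity threshold. On spheres and tori it is natural to ask for dimension-free inequalities at the threshold itself, and on the giant component when the mean degree is a large absolute constant.

\begin{thebibliography}{99}
\bibitem{AV} S. Armstrong and R. Venkatraman. Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds. arXiv preprint, 2023.
\bibitem{BHHS} B. Barak, M. Hardt, T. Holenstein and D. Steurer. Subsampling mathematical relaxations and average-case complexity. In \emph{Proc. SODA}, 2011. arXiv:0911.5526.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
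\bibitem{BIK} D. Burago, S. Ivanov and Y. Kurylev. A graph discretization of the Laplace--Beltrami operator. \emph{J. Spectr. Theory} 4, 2014.
\bibitem{CGT} J. Calder and N. Garc\'ia Trillos. Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs. \emph{Appl. Comput. Harmon. Anal.} 60, 2022.
\bibitem{CKL} Y. Chen, S. Khanna and H. Li. On weighted graph sparsification by linear sketching. arXiv:2209.07729, 2022.
\bibitem{CHS} M. Christoph, Z. Hunter and B. Sudakov. Thinning and sprinkling: from robust sampling to almost Hamiltonicity. arXiv:2609.30165, 2026.
\bibitem{Divol} V. Divol. Spectral stability of empirical metric-measure Laplacians. arXiv:2608.23150, 2026.
\bibitem{FZ} M. Fernandez V and Y. Zhu. Spectral concentration and recovery in sparse high-dimensional random geometric graphs. arXiv:2607.14304, 2026.
\bibitem{FHHP} W.-S. Fung, R. Hariharan, N. Harvey and D. Panigrahi. A general framework for graph sparsification. \emph{SIAM J. Comput.} 48, 2019.
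\bibitem{GGHS} N. Garc\'ia Trillos, M. Gerlach, M. Hein and D. Slep\v{c}ev. Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator. \emph{Found. Comput. Math.} 20, 2020.
\bibitem{GTS} N. Garc\'ia Trillos and D. Slep\v{c}ev. Continuum limit of total variation on point clouds. \emph{Arch. Ration. Mech. Anal.} 220, 2016.
\bibitem{GR} O. Gu\'edon and M. Rudelson. $L_p$-moments of random vectors via majorizing measures. \emph{Adv. Math.} 208, 2007.
\bibitem{Karger} D. Karger. Random sampling in cut, flow, and network design problems. \emph{Math. Oper. Res.} 24, 1999.
\bibitem{KS} D. Karger and C. Stein. A new approach to the minimum cut problem. \emph{J. ACM} 43, 1996.
\bibitem{Kosov} E. Kosov. Marcinkiewicz-type discretization of $L^p$-norms under the Nikolskii-type inequality assumption. \emph{J. Math. Anal. Appl.} 504, 2021.
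\bibitem{LRS} T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. In \emph{Proc. COLT}, 2015.
\bibitem{LW} N. Littlestone and M. Warmuth. Relating data compression and learnability. Technical report, 1986.
\bibitem{LMSY} S. Liu, S. Mohanty, T. Schramm and E. Yang. Local and global expansion in random geometric graphs. In \emph{Proc. STOC}, 2023.
\bibitem{Lovasz} L. Lov\'asz. On some connectivity properties of Eulerian graphs. \emph{Acta Math. Acad. Sci. Hungar.} 28, 1976.
\bibitem{Maurer} A. Maurer. A vector-contraction inequality for Rademacher complexities. In \emph{Proc. ALT}, 2016.
\bibitem{McCann} R. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128, 1997.
\bibitem{MvG} S. Mercer and Y. van Gennip. Uniform Sobolev inequalities on geometric graphs. arXiv preprint, July 2026.
\bibitem{MP} T. M\"uller and M. Penrose. Optimal Cheeger cuts and bisections of random geometric graphs. \emph{Ann. Appl. Probab.} 30, 2020.
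\bibitem{Mu} A. M\"uyesser. Hamiltonicity of mildly pseudorandom regular graphs. arXiv:2609.35766, 2026.
\bibitem{ST} D. Slep\v{c}ev and M. Thorpe. Analysis of $p$-Laplacian regularization in semisupervised learning. \emph{SIAM J. Math. Anal.} 51, 2019.
\bibitem{SS} D. Spielman and N. Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.} 40, 2011.
\end{thebibliography}

\end{document}
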